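\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}

\title{Optimal stability for the reconstruction of convex bodies from moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far apart two convex bodies can be when finitely many of their moments are close. For convex bodies in $[0,1]^n$ whose Legendre moments of degree at most $N$ in each variable have Euclidean distance at most $\eps\le1$, the largest possible volume of the symmetric difference is of order $\eps^2+\eps^{1/2}N^{-3/4}+N^{-2}$, in every dimension $n\ge2$. This replaces the planar bound $\eps^2+O(1/N)$ of Kousholt and Schulte by the optimal one. We also find the optimal order for bodies with inradius bounded below and for geometric moments. For bodies in the unit ball with equal moments up to order $N$, the largest Hausdorff distance is $n^2/(N+n)^2$ up to absolute constants. Further, a strictly convex body is determined by finitely many moments if and only if its boundary lies in an algebraic hypersurface. As applications, we improve the error bound for least squares estimators and obtain the minimax rate of reconstruction from noisy Legendre moments.
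\end{abstract}

\section{Introduction}
For a convex body $K\subset\R^n$ and $\alpha\in\N_0^n$, the number
\[
\mu_\alpha(K)=\int_Kx^\alpha\,dx
\]
is a \emph{geometric moment} of $K$ of order $|\alpha|=\alpha_1+\dots+\alpha_n$. The sequence of all moments determines $K$. In applications such as tomography \cite{MVKW}, only finitely many moments are available, and these contain errors. One therefore needs to know how different two convex bodies with almost the same data can be.

Exact reconstruction is possible for special shapes. Polygons and polytopes are treated in \cite{MVKW,GLPR}, and Lasserre and Putinar \cite{LP} recover the equation of an algebraic boundary from finitely many moments. Goldenshluger and Spokoiny \cite{GS} estimate the support function of a planar convex set pointwise from noisy moments, at a near-optimal rate.

The closest earlier work is by Kousholt and Schulte \cite{KS}. They show that the convex bodies determined by finitely many moments are dense. They also prove the following stability result \cite[Thm.~4.3]{KS}. If the Legendre moments of degree at most $N$ in each variable of two convex bodies $K,L\subset[0,1]^2$ have Euclidean distance $\eps$, then the Nikodym distance $\delta(K,L)$, the volume of the symmetric difference, satisfies
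\begin{equation}\label{eq:KS}
\delta(K,L)\le\eps^2+\frac{a_1}{N+1}
\end{equation}
with a constant $a_1$. For $\eps=0$, more can be extracted from work on polynomial optimization. The estimate of Slot and Laurent \cite{SL} for Lasserre's measure-based bounds, applied to linear functions, gives a Hausdorff distance $O(N^{-2}\log^2N)$.

Our main result is the optimal form of \eqref{eq:KS}. For every $n\ge2$ and all convex bodies $K,L\subset[0,1]^n$, Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
\delta(K,L)\le\eps^2+C\min\Big\{\frac1N,\ \frac{\eps^{1/2}}{N^{3/4}},\ \frac{\eps}{\varrho(K)N^{1/2}}\Big\}+\frac{C}{N^2},
\end{equation}
where $\varrho(K)$ is the inradius of $K$ and $C$ depends only on $n$. The order is best possible for all $N$ and all $\eps\in[0,1]$, both among all convex bodies and among those with inradius at least $1/4$, see Theorem~\ref{thm:sharp}. For geometric moments the optimal order is $N^{-2}+(\log(1/\eps))^{-2}$ (Theorem~\ref{thm:geom}), whereas \cite[Thm.~4.2]{KS} gives $N^{-1}+(\log(1/\eps))^{-1}$. For equal moments and the Hausdorff metric, Theorem~\ref{thm:equal} removes the logarithm and determines the dependence on the dimension as well.

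The bound \eqref{eq:KS} is obtained by approximating $\one_K-\one_L$ by polynomials, and for a general difference of indicator functions this costs a term of order $1/N$. Instead, we approximate the bodies. On balls of radius about $1/N$, a convex body is close to a slab, and the errors add up to $O(N^{-2})$. Two slabs are distinguished by an explicit test function, and these local test functions can be combined into one polynomial.

We also sharpen the density theorem \cite[Thm.~3.8]{KS}. We characterize the strictly convex bodies that are determined by finitely many moments, and we show that the dense set of all finitely determined bodies is meagre (Corollary~\ref{cor:unique}).

Section~\ref{sec:prelim} contains notation and two lemmas on polynomials. Uniqueness is discussed in Section~\ref{sec:unique} and stability in Section~\ref{sec:stab}. The stability results are applied to least squares estimators in Section~\ref{sec:lsq} and to noisy measurements in Section~\ref{sec:noise}.

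\section{Notation and preliminaries}\label{sec:prelim}
Throughout, $n\ge2$ and $N\ge1$. Convex bodies are compact and have interior points, and \cite{Schneider} is our reference for their theory. We write $h_K$ for the support function, $V_n$ for volume, $\delta_H$ for the Hausdorff metric and $\delta(K,L)=V_n(K\triangle L)$. Further, $B(z,r)$ is the closed ball with center $z$ and radius $r$, $B^n=B(0,1)$ and $I^n=[0,1]^n$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and may change between occurrences, and $a\asymp b$ means $ca\le b\le Ca$. By the Steiner formula, every convex body $K\subset I^n$ satisfies
\begin{equation}\label{eq:tube}
V_n(\{x:\dist(x,\partial K)\le t\})\le Ct,\qquad 0<t\le2\sqrt n.
\end{equation}

Let $L_0,L_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$. By \cite[Thm.~7.3.3]{Szego} and Bernstein's inequality for derivatives,
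\begin{equation}\label{eq:leg}
|L_k(t)|\le C_\eta,\qquad |L_k'(t)|\le C_\eta k\qquad\text{for }t\in[\eta,1-\eta],
\end{equation}
where $C_\eta$ depends only on $\eta>0$. The Legendre moments of $K\subset I^n$ are $\lambda_\alpha(K)=\int_K\prod_iL_{\alpha_i}(x_i)\,dx$. Let $\Pi_N$ be the space of polynomials of degree at most $N$ in each variable, and let $P_N$ be the orthogonal projection of $L^2(I^n)$ onto $\Pi_N$. The norms $\|\cdot\|_q$ are taken over $I^n$. We put
\[
\eps_N(K,L)=\Big(\sum_{\alpha\in\{0,\dots,N\}^n}(\lambda_\alpha(K)-\lambda_\alpha(L))^2\Big)^{1/2}=\|P_N(\one_K-\one_L)\|_2 .
\]
We fix $R=28$.

\begin{lem}\label{lem:jackson}
\begin{enumerate}
\item[(i)] Every convex body $K\subset I^n$ satisfies $\|\one_K-P_N\one_K\|_2^2\le C/N$.
\item[(ii)] Let $r\ge1/N$, and let $\psi\colon\R^n\to\R$ be $(1/r)$-Lipschitz and vanish outside $B(z,Rr)$. Then there is a $p\in\Pi_{N-1}$ with
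\[
|p(x)-\psi(x)|\le\frac{C}{Nr}\Big(1+\frac{|x-z|}{r}\Big)^{-n-2},\qquad x\in I^n.
\]
\end{enumerate}
\end{lem}
\begin{proof}
We use Jackson's kernel \cite[Ch.~7]{DL}. Let $k=\lceil N/(n+2)\rceil$, and let $J$ be the probability density on $[-\pi,\pi]^n$ proportional to $\prod_i(\sin(ks_i/2)/\sin(s_i/2))^{2n+4}$. It is even and of degree less than $N$ in each variable, and $\int|s|^jJ(s)\,ds\le CN^{-j}$ for $j\le n+3$. With the cosine taken coordinatewise,
\[
T\psi(\cos\vartheta)=\int\psi(\cos(\vartheta+s))J(s)\,ds
\]
defines $T\psi\in\Pi_{N-1}$ for bounded measurable $\psi$. The points $x=\cos\vartheta$ and $y=\cos(\vartheta+s)$ satisfy $|x-y|\le|s|$.

If $\one_K(y)\ne\one_K(x)$, then $|s|\ge\dist(x,\partial K)$. Hence $|T\one_K(x)-\one_K(x)|\le C(1+N\dist(x,\partial K))^{-1}$, and (i) follows from \eqref{eq:tube}. In (ii), the difference $|\psi(y)-\psi(x)|$ is at most $|s|/r$, and it vanishes unless $1+|x-z|/r\le(R+1)(1+N|s|)$. So $p=T\psi$ has the asserted property.
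\end{proof}

\begin{lem}\label{lem:thin}
Suppose that a measurable set $E\subset[\eta,1-\eta]^n$ meets every line parallel to some fixed coordinate axis in length at most $h$. Then $\|P_N\one_E\|_2^2\le\min\{1,2C_\eta^2Nh\}\,V_n(E)$.
\end{lem}
\begin{proof}
The bound $V_n(E)$ is Bessel's inequality. By \eqref{eq:leg}, a univariate polynomial $q$ of degree at most $N$ satisfies $q^2\le2C_\eta^2N\int_0^1q^2$ on $[\eta,1-\eta]$. Thus $(\int_Ep)^2\le V_n(E)\int_Ep^2\le2C_\eta^2Nh\,V_n(E)\|p\|_2^2$ for $p\in\Pi_N$.
\end{proof}

\section{Uniqueness results}\label{sec:unique}
We call a convex body \emph{determined at order $N$} if no other convex body in $\R^n$ has the same geometric moments up to order $N$. It is \emph{finitely determined} if this holds for some $N$. The first theorem is a simple consequence of an argument of Lasserre and Putinar \cite[Cor.~2.4]{LP}. The second is a converse.

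\begin{thm}\label{thm:alg}
Suppose that a polynomial $p\ne0$ of degree $d$ vanishes on the boundary of a convex body $K$. Then $K$ is finitely determined. If $p$ has no zero in $\intr K$, then $K$ is determined at order $2d$. In particular, a polytope with $m$ facets is determined at order $2m$.
\end{thm}
\begin{proof}
Let $L$ have the same moments as $K$ up to order $2d$, and let $z$ be the common center of mass. With $\nu$ the outer unit normal, the divergence theorem gives
\[
\int_{\partial L}p^2\langle x-z,\nu\rangle=\int_L\operatorname{div}\big(p^2(x-z)\big)=\int_K\operatorname{div}\big(p^2(x-z)\big)=0.
\]
Since $z\in\intr L$, it follows that $p=0$ on $\partial L$. So $L$ is the closure of a union of connected components of $\{p\ne0\}$. A semialgebraic set has finitely many components, which leaves finitely many candidates for $L$. Each candidate other than $K$ differs from $K$ in some moment, so $K$ is finitely determined. If $p$ has no zero in $\intr K$, then $\intr K$ contains $z$ and misses $\partial L$. Hence $K\subset L$, and $K=L$ as the volumes agree.
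\end{proof}

\begin{thm}\label{thm:converse}
If a strictly convex body $K$ is determined at order $N$, then a nonzero polynomial of degree at most $N$ vanishes on $\partial K$.
\end{thm}
\begin{proof}
Assume that there is no such polynomial, and let $\Phi(x)=(x^\alpha)_{|\alpha|\le N}\in\R^D$. Then there are distinct $x_0,\dots,x_D\in\partial K$ such that the matrix $A$ with columns $\Phi(x_1),\dots,\Phi(x_D)$ is invertible. Let $u_j$ be an outer unit normal at $x_j$. For small $|t|$, we define a convex body $K_j(t)$ of volume $V_n(K)+t$. If $t\le0$, we cut off a cap of $K$ by a hyperplane with normal $u_j$. If $t>0$, we take $\conv(K\cup\{x_j+au_j\})$ with the appropriate $a>0$. The body $K_j(t)$ is continuous in $t$, and by strict convexity, $K_j(t)\triangle K$ shrinks to $x_j$ as $t\to0$.

For small $s=(s_0,s')\in\R\times\R^D$, let $K(s)$ arise from $K$ by making the $D+1$ modifications $K_j(s_j)$ simultaneously. They take place in disjoint small balls. So $K(s)$ is compact, connected and locally convex, and therefore convex by the Tietze--Nakajima theorem. Further,
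\[
\int_{K(s)}\Phi-\int_K\Phi=s_0\Phi(x_0)+As'+E(s),
\]
where $E$ is continuous and $E(s)=o(|s|)$. For small $s_0>0$, the map $s'\mapsto-A^{-1}(s_0\Phi(x_0)+E(s_0,s'))$ takes the ball with center $-s_0A^{-1}\Phi(x_0)$ and radius $s_0$ into itself. At a fixed point, which exists by Brouwer's theorem, $K(s)\ne K$ has the same moments as $K$ up to order $N$.
\end{proof}

\begin{cor}\label{cor:unique}
A strictly convex body is finitely determined if and only if its boundary lies in an algebraic hypersurface. The finitely determined bodies form a dense and meagre subset of the space of convex bodies.
\end{cor}
\begin{proof}
Only meagreness remains to be shown. The bodies that are not strictly convex form a meagre set by a theorem of Klee, see \cite[Sec.~2.7]{Schneider}. The bodies whose boundary lies in a hypersurface of degree at most $N$ form a closed set. It contains no polytope with more than $N$ facets, so it is nowhere dense.
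\end{proof}

\begin{rem}
In \cite[Rem.~3.3]{KS}, it is left open whether a finitely determined body in a given compact set $C$ must have the form $C\cap\{p\ge0\}$. A triangle in the interior of $C\subset\R^2$ is a counterexample, since $p$ would change sign across the whole line through an edge. We do not know whether strict convexity can be dropped from Corollary~\ref{cor:unique}.
\end{rem}

\section{Stability results}\label{sec:stab}
We first treat equal moments, where an argument with univariate polynomials suffices. The remaining subsections are independent of it and lead to \eqref{eq:intro}.

\subsection{Convex bodies with equal moments}
The link between moments, support and extreme zeros of orthogonal polynomials is classical, and it is used in a related context in \cite{dKL}. The upper bound below combines it with the idea of Markov's monotonicity theorem for zeros \cite[Sec.~6.12]{Szego}.

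\begin{thm}\label{thm:equal}
If two convex bodies $K,L\subset\R^n$ have the same geometric moments up to order $N$, then
\[
K\subset L+\frac{4n(n+1)}{(N+n)^2}\,(K-K).
\]
The supremum $H$ of $\delta_H(K,L)$ over all such pairs in $B^n$ satisfies
\[
\frac1{1500}\Big(\frac n{N+n}\Big)^2\le H\le12\Big(\frac n{N+n}\Big)^2 .
\]
\end{thm}
\begin{proof}
Let $k=\lceil N/2\rceil$ and $X=k(k+n)$. The Jacobi polynomial of degree $k$ for the weight $t^{n-1}$ on $[0,1]$ is
\[
G(t)={}_2F_1(-k,k+n;n;t)=1-\frac Xnt+\frac{X(X-n-1)}{2n(n+1)}t^2-\dots,
\]
see \cite[(4.21.2)]{Szego}. Its zeros $t_i$ lie in $(0,1)$, and the smallest zero $\xi$ satisfies
\[
\frac1\xi\ge\frac{\sum t_i^{-2}}{\sum t_i^{-1}}=1+\frac X{n(n+1)}\ge\frac{(N+n)^2}{4n(n+1)}.
\]
By orthogonality, $q(t)=(\xi-t)^{-1}G(t)^2$ is a polynomial of degree $2k-1\le N$ with $\int_0^1q(t)t^{n-1}dt=0$.

Fix a unit vector $u$, and put $w=h_{K-K}(u)$ and $t(x)=(h_K(u)-\langle x,u\rangle)/w$. The image under $t$ of Lebesgue measure on $K$ has a density $t^{n-1}g(t)$ on $(0,1)$. Homotheties centered at a point of $K$ with $t=0$ show that $g$ is nonincreasing. As $q(t)$ and $g(t)-g(\xi)$ both have the sign of $\xi-t$,
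\[
\int_Lq(t(x))\,dx=\int_Kq(t(x))\,dx=\int_0^1q(t)\big(g(t)-g(\xi)\big)t^{n-1}dt\ge0.
\]
Hence $L$ contains a point with $t(x)\le\xi$, that is, $h_K(u)\le h_L(u)+\xi w$. This proves the inclusion and the upper bound for $H$.

For the lower bound, let $\phi=(n-1)/(4e(N+n-1))$, and choose a maximal set $u_1,\dots,u_M\in S^{n-1}$ with pairwise angles at least $4\phi$. A spherical cap of angular radius $4\phi$ has normalized measure at most $\frac12(\sin4\phi)^{n-1}$. Therefore
\[
M\ge2(4\phi)^{1-n}\ge2\binom{N+n-1}{n-1}>\binom{N+n-1}{n-1}+\binom{N+n-2}{n-1}=:D.
\]
Here $D$ is the dimension of the space of polynomials of degree at most $N$ restricted to $S^{n-1}$. Let $F\colon S^{n-1}\to\R^D$ list a basis of this space.

For $v\in S^{n-1}$, put $C(v)=\{x\in B^n:\langle x,v\rangle>\cos\phi\}$. For a unit vector $a$, rotational symmetry about $v$ shows that $\int_{C(v)}\langle x,a\rangle^jdx$ is a polynomial of degree at most $j$ in $\langle v,a\rangle$. Since powers of linear forms span all polynomials, the moments of $C(v)$ up to order $N$ are linear functions of $F(v)$.

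Let $v_j\colon[-1,1]\to S^{n-1}$ be a geodesic of speed $\phi$ with $v_j(0)=u_j$. For $s\in[-1,1]^M$ the caps $C(v_j(s_j))$ are disjoint, and $K_s=B^n\setminus\bigcup_jC(v_j(s_j))$ is a convex body. By the Borsuk--Ulam theorem, there is an $s\in\partial[-1,1]^M$ with $\sum_jF(v_j(s_j))=\sum_jF(v_j(-s_j))$. Then $K_s$ and $K_{-s}$ have the same moments up to order $N$. If $|s_j|=1$, then $v_j(s_j)$ lies in $K_{-s}$, and its distance from $K_s$ is at least
\[
1-\cos\phi\ge\frac{\phi^2}3\ge\frac1{192e^2}\Big(\frac n{N+n}\Big)^2.\qedhere
\]
\end{proof}

\subsection{Local approximation by slabs}
For a convex body $K$, we define the \emph{tilt}
\[
\tau_K(z,r)=\sup\min\{|u-v|,|u+v|\},
\]
where $u$ and $v$ range over the outer unit normals of $K$ at points of $\partial K\cap B(z,r)$. If there are no such points, the tilt is $0$. It is upper semicontinuous in $z$. Opposite normals are identified, so the two sides of a thin body do not by themselves produce tilt.

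\begin{lem}\label{lem:tilt}
If $K\subset I^n$ is a convex body and $0<r\le1$, then $\int_{\R^n}\tau_K(z,r)\,dz\le Cr^2$.
\end{lem}
\begin{proof}
For a unit vector $e$, write $x=x'+x_ee$ with $x'\in e^\perp$. The function
\[
b_e(y)=\max_{w\in K}\,(w_e-2|w'-y|),\qquad y\in e^\perp,
\]
is concave and $2$-Lipschitz. Let $u$ be an outer unit normal at $x\in\partial K$ with $u_e\ge1/2$, and put $g=-u'/u_e$. Then $|g|<2$, and $w_e\le x_e+\langle g,w'-x'\rangle$ for $w\in K$. It follows that
\begin{equation}\label{eq:super}
b_e(x')=x_e,\qquad g\text{ is a supergradient of }b_e\text{ at }x',\qquad u=\frac{e-g}{|e-g|}.
\end{equation}

With an orthonormal basis $(e_i)$ of $e^\perp$ and $h=2\sqrt n\,r$, let
\[
D_e(y)=\frac1r\sum_{i=1}^{n-1}\big(2b_e(y)-b_e(y+he_i)-b_e(y-he_i)\big).
\]
If $b_e$ is differentiable at $y$, the convex function $w\mapsto b_e(y)+\langle\nabla b_e(y),w\rangle-b_e(y+w)$ is nonnegative. It is at most $rD_e(y)$ at the points $\pm he_i$, and hence for $|w|\le2r$. Consequently, every supergradient of $b_e$ at a point within distance $r$ of $y$ differs from $\nabla b_e(y)$ by at most $D_e(y)$.

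Let $W_e\subset e^\perp$ be the cube with center $0$, edge directions $e_i$ and side $2\sqrt n+2$, and let $\gamma_e=b_e+b_{-e}$. We claim that
\begin{equation}\label{eq:two}
\int_{W_e}D_e\le Cr\qquad\text{and}\qquad\int_{W_e\cap\{|\gamma_e|\le6r\}}|\nabla\gamma_e|\le Cr.
\end{equation}
Both bounds follow by integrating along lines parallel to $e_i$. On any interval, the integral of the second difference with step $h$ of a $2$-Lipschitz function is at most $4h^2$ in absolute value. Moreover, each line splits into at most two intervals on which the concave function $\gamma_e$ is monotone.

Fix a finite symmetric $\frac15$-net $\mathcal E$ of $S^{n-1}$. Let $u,v$ be normals at points of $\partial K\cap B(z,r)$. By approximating the direction of $u+v$ or of $u-v$, we find $e\in\mathcal E$ with $u_e\ge1/2$ and $|v_e|\ge1/2$. Then $z'\in W_e$, and \eqref{eq:super} gives $|z_e-b_e(z')|\le3r$. For almost all $z$, the functions $b_{\pm e}$ are differentiable at $z'$. Note also that $g\mapsto(e-g)/|e-g|$ is $1$-Lipschitz on $e^\perp$.

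If $v_e\ge1/2$, we get $|u-v|\le2D_e(z')$. If $v_e\le-1/2$, we apply \eqref{eq:super} to $v$ and $-e$. This gives $|z_e+b_{-e}(z')|\le3r$, hence $|\gamma_e(z')|\le6r$, and
\[
|u+v|\le D_e(z')+D_{-e}(z')+|\nabla\gamma_e(z')|.
\]
Thus, for almost all $z$,
\[
\tau_K(z,r)\le\sum_{e\in\mathcal E}\one\{z'\in W_e,\ |z_e-b_e(z')|\le3r\}\,\big(2D_e+D_{-e}+|\nabla\gamma_e|\,\one\{|\gamma_e|\le6r\}\big)(z').
\]
We integrate over $z_e$, which contributes a factor $6r$, and apply \eqref{eq:two}.
\end{proof}

\begin{lem}\label{lem:slab}
Let $K$ be a convex body, $B=B(0,R)$ and $\tau=\tau_K(0,R)$. There are a unit vector $u$ and numbers $a\le b$ such that
\[
\{x\in B:a+2R\tau<\langle x,u\rangle<b-2R\tau\}\subset K\cap B\subset\{x:a\le\langle x,u\rangle\le b\}.
\]
\end{lem}
\begin{proof}
The cases $K\cap B=\emptyset$ and $B\subset K$ are trivial. Otherwise, let $u$ be a normal at a point of $\partial K\cap B$, and let $a$ and $b$ be the minimum and maximum of $\langle\cdot,u\rangle$ on $K\cap B$. Let $y\in B\setminus K$. Follow a segment from $y$ towards a point of $K\cap B$ until it first meets $K$, at a point $x$. Separating $[y,x]$ from $K$ gives an outer unit normal $v$ at $x\in B$ with $\langle y-w,v\rangle\ge0$ for all $w\in K$. If $|v-u|\le\tau$, this yields $\langle y,u\rangle\ge b-2R\tau$. If $|v+u|\le\tau$, it yields $\langle y,u\rangle\le a+2R\tau$.
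\end{proof}

The next lemma provides a test function wherever the local difference of two bodies exceeds their tilt. The test function may be large, but only through an affine factor that remains moderate on $K\cup L$. This is what allows us to treat thin bodies.

\begin{lem}\label{lem:local}
There is a constant $C_0$ with the following property. Let $K,L\subset I^n$ be convex bodies, $f=\one_K-\one_L$, $z\in\R^n$ and $0<r\le1$. Put
\[
d=\frac{V_n((K\triangle L)\cap B(z,r))}{V_n(B(z,r))},\qquad\tau=\tau_K(z,Rr)+\tau_L(z,Rr).
\]
If $d>C_0\tau$, there are a $(1/r)$-Lipschitz function $\psi$ vanishing outside $B(z,Rr)$ and an affine function $\ell$ such that
\begin{align}
\int f\psi\ell&\ge c\,d\,r^n,\label{eq:gain}\\
|\ell(x)|&\le C(1+|x-z|/r)&&\text{for }x\in K\cup L,\label{eq:onK}\\
|\ell(x)|&\le\frac{C(1+|x-z|/r)}{\max\{d,\varrho(K)\}}&&\text{for }x\in\R^n.\label{eq:offK}
\end{align}
\end{lem}
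\begin{proof}
Put $\varrho=\varrho(K)$, and change variables so that $B(z,r)$ becomes $B^n$. It suffices to find $\psi$ with Lipschitz constant at most $C$. Let $\zeta=3R\tau$. Choosing $C_0$ large makes $\zeta$ an arbitrarily small multiple of $d\le1$.

Apply Lemma~\ref{lem:slab} to $K$ and $L$, and orient the two normals $u,v$ so that $\langle u,v\rangle\ge0$. Choose orthonormal coordinates $x=(x',t)$ with the $t$-axis in direction $u+v$. The four bounding hyperplanes are graphs of affine functions of $x'$ with slope at most $1$. Inside $B(0,R)$, each body lies between its two graphs and contains all points between them at vertical distance more than $\zeta$ from both.

\emph{Step 1: Reduction to a cylinder.} Let $U$ be the closed unit ball of $\R^{n-1}$. Over $U$, the vertical $\zeta$-neighborhood of a graph has its $t$-coordinates in an interval of length $3$. So it meets at most one of the five layers $U\times[j-1,j+1]$, $j=2,8,14,20,26$. Hence there is a $t_+\in[2,26]$, and likewise a $t_-\in[-26,-2]$, such that the layers $Z_\pm=U\times[t_\pm-1,t_\pm+1]$ miss all four neighborhoods. Put $Z_0=U\times[t_-,t_+]$ and $Z=Z_-\cup Z_0\cup Z_+$. Then $B^n\subset Z_0\subset Z\subset B(0,R)$, and $\one_K$ and $\one_L$ are constant on each of $Z_\pm$.

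If $f\ne0$ on one of these layers, we take $\ell=1$ and a bump function $\psi$ in that layer with the sign of $f$. So assume that $f=0$ on $Z_+\cup Z_-$. Let $\chi(x)=(1-|x'|)_+\,(1-\dist(t,[t_-,t_+]))_+$. For every bounded measurable $g$,
\begin{equation}\label{eq:cut}
\int f\chi g=\int_U(1-|x'|)\int_{t_-}^{t_+}fg\,dt\,dx'.
\end{equation}

Truncate the four affine functions to the range $[t_-,t_+]$. As their graphs miss $Z_\pm$, they remain affine on $U$. We obtain affine functions $m_i,s_i$ of slope at most $1$, with $s_i\ge0$ on $U$ and the following property. The section of $K\cap Z_0$ over $x'\in U$ is contained in $[m_1-s_1,m_1+s_1]$ and contains $(m_1-s_1+\zeta,m_1+s_1-\zeta)$, and the same holds for $L$ with $m_2,s_2$. Let
\[
S=\max_Us_1,\qquad\Delta=\max_U|s_1-s_2|,\qquad M=\max_U|m_1-m_2|.
\]
The symmetric difference of the two intervals has length at most $\min\{2\Delta+2M,2\Delta+4S\}$. After absorbing the error of order $\zeta$, we get
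\begin{equation}\label{eq:d}
d\le C_1(\Delta+\min\{S,M\}).
\end{equation}

\emph{Step 2: Different thickness.} Suppose that $\Delta\ge d/(8C_1)$. Take $\ell=1$ and $\psi=\chi\,(s_1-s_2)/\Delta$. By \eqref{eq:cut} and the equivalence of norms on affine functions,
\[
\int f\psi\ge\frac2\Delta\int_U(1-|x'|)(s_1-s_2)^2dx'-C\zeta\ge c\Delta-C\zeta\ge cd.
\]

\emph{Step 3: Different position.} Suppose that $\Delta<d/(8C_1)$. Then $\min\{S,M\}\ge7d/(8C_1)>7\Delta$ by \eqref{eq:d}. Put
\[
\Theta=2S+M,\qquad\ell(x)=\frac{t-m_2(x')}\Theta,\qquad\psi=\chi\,\frac{m_1-m_2}M.
\]
On both intervals $[m_i-s_i,m_i+s_i]$ we have $|\ell|\le1$. The integral of $\ell$ is $2s_1(m_1-m_2)/\Theta$ over the first interval and $0$ over the second. Since $s_1$ is affine and nonnegative on $U$, we have $s_1(0)\ge S/2$ and $s_1\ge S/4$ on $\frac12U$. Therefore
\[
\int f\psi\ell\ge\frac2{M\Theta}\int_U(1-|x'|)\,s_1(m_1-m_2)^2dx'-C\zeta\ge c\,\frac{SM}{2S+M}-C\zeta\ge cd.
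\]

It remains to bound $\ell$. Clearly $|\ell(x)|\le C(1+|x|)/\Theta$ and $\Theta\ge cd$. Either $K\cup L$ misses both layers, or $K$ contains one of them, and then $\Theta\ge2S\ge1$. In both cases, $|\ell|\le C$ on $(K\cup L)\cap Z$. As $s_1(0)\ge S/2>\zeta$, the point $y=(0,m_1(0))$ lies in $K$, and $B(y,1)\subset Z$. For $x\in K$, convexity gives
\[
y+\frac{x-y}{1+|x-y|}\in K\cap Z,
\]
so $|\ell(x)|\le C(1+|x|)$. The same argument applies to $L$, because $s_2(0)\ge S/2-\Delta\ge S/3>\zeta$. This proves \eqref{eq:onK}.

Finally, in the present variables $K$ has inradius $\varrho/r$ and diameter at most $\sqrt n/r$. The homothety with center $y$ and ratio $r/\sqrt n$ shows that $K\cap B(y,1)$ contains a ball of radius $\varrho/\sqrt n$. On this ball $|\ell|\le C$, while $\partial\ell/\partial t=1/\Theta$. Hence $\Theta\ge c\varrho$, which proves \eqref{eq:offK}.
\end{proof}

\subsection{Stability for Legendre moments}
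We now combine the local test functions.

\begin{prop}\label{prop:test}
Let $K,L\subset I^n$ be convex bodies, $\delta=\delta(K,L)$, $\theta\in[0,1]$ and $\kappa=\max\{\theta,\varrho(K)\}$. There is a $p\in\Pi_N$ with
\[
\int_Kp-\int_Lp\ge c\delta-C\Big(\frac1{N^2}+\frac\theta N\Big),\qquad\|p\|_\infty\le\frac C\kappa,\qquad\|p\|_2\le\frac C\kappa\Big(\delta+\frac1N\Big)^{1/2}.
\]
\end{prop}
\begin{proof}
Let $r=A/N$, where $A=A(n)\ge1$ is chosen below. Until then, constants do not depend on $A$. We may assume that $(R+1)r\le1$, since otherwise $N$ is bounded and $p=0$ will do. For $z$ in the lattice $\Gamma=(r/\sqrt n)\mathbb Z^n$, let $d_z$ and $\tau_z$ be the quantities $d$ and $\tau$ of Lemma~\ref{lem:local}. The balls $B(z,r)$, $z\in\Gamma$, cover $\R^n$ with bounded overlap. We have $\tau_K(z,Rr)\le\tau_K(y,(R+1)r)$ for $y\in B(z,r)$, and similarly for $L$. So Lemma~\ref{lem:tilt} gives $r^n\sum_z\tau_z\le Cr^2$.

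Let $G=\{z\in\Gamma:d_z>C_0\tau_z,\ d_z\ge\theta\}$. If $0<d_z<1$, then $B(z,r)$ meets $\partial K\cup\partial L$. By \eqref{eq:tube}, there are at most $Cr^{1-n}$ such $z$. There are at most $C\delta r^{-n}$ points with $d_z=1$. Consequently,
\begin{equation}\label{eq:good}
r^n\#G\le C(\delta+r),\qquad r^n\sum_{z\in G}d_z\ge c\delta-C(r^2+\theta r).
\end{equation}

For $z\in G$, take $\psi_z$ and $\ell_z$ from Lemma~\ref{lem:local}, and let $p_z\in\Pi_{N-1}$ approximate $\psi_z$ as in Lemma~\ref{lem:jackson}(ii). Put $p=\sum_{z\in G}p_z\ell_z\in\Pi_N$ and $w_z(x)=(1+|x-z|/r)^{-n-1}$. Then $\sum_{z\in\Gamma}w_z\le C$ and $\int w_z\le Cr^n$. By \eqref{eq:onK}, we have $|(p_z-\psi_z)\ell_z|\le CA^{-1}w_z$ on $K\cup L$. With $f=\one_K-\one_L$, \eqref{eq:gain} and \eqref{eq:good} now yield
\[
\int fp\ge\sum_{z\in G}\int f\psi_z\ell_z-\frac CA\int|f|\ge c\delta-C(r^2+\theta r)-\frac CA\,\delta.
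\]
We choose $A$ so that the last term is at most half of the first. By \eqref{eq:offK}, $|p|\le C\kappa^{-1}\sum_{z\in G}w_z$ on $I^n$. Hence $\|p\|_\infty\le C/\kappa$ and $\|p\|_1\le C(\delta+r)/\kappa$, and $\|p\|_2^2\le\|p\|_\infty\|p\|_1$ completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
If $K,L\subset I^n$ are convex bodies with $\eps_N(K,L)\le\eps$, then
\[
\delta(K,L)\le\eps^2+C\min\Big\{\frac1N,\ \frac{\eps^{1/2}}{N^{3/4}},\ \frac{\eps}{\varrho(K)N^{1/2}}\Big\}+\frac C{N^2}.
\]
\end{thm}
\begin{proof}
Let $f=\one_K-\one_L$ and $\delta=\delta(K,L)$. Lemma~\ref{lem:jackson}(i) gives
\[
\delta=\|P_Nf\|_2^2+\|f-P_Nf\|_2^2\le\eps^2+C/N,
\]
which is \eqref{eq:KS} in dimension $n$. If $\eps^2\ge1/N$, the minimum equals $1/N$ and we are done. Otherwise $\delta\le C/N$. Since $\int fp\le\eps\|p\|_2$ for $p\in\Pi_N$, Proposition~\ref{prop:test} yields
\[
\delta\le C\Big(\frac1{N^2}+\frac\theta N+\frac{\eps}{\max\{\theta,\varrho(K)\}N^{1/2}}\Big),\qquad\theta\in[0,1].
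\]
The choices $\theta=\eps^{1/2}N^{1/4}$ and $\theta=0$ give the two remaining bounds.
\end{proof}

By continuity, $L$ may be any nonempty compact convex subset of $I^n$ in Theorem~\ref{thm:main}.

\subsection{Optimality and geometric moments}
Let $\Omega(N,\eps)$ be the supremum of $\delta(K,L)$ over all convex bodies $K,L\subset I^n$ with $\eps_N(K,L)\le\eps$. Define $\Omega_0(N,\eps)$ in the same way for bodies with inradius at least $1/4$.

\begin{thm}\label{thm:sharp}
For all $N\ge1$ and $0\le\eps\le1$,
\[
\Omega(N,\eps)\asymp\eps^2+\frac{\eps^{1/2}}{N^{3/4}}+\frac1{N^2},\qquad\Omega_0(N,\eps)\asymp\eps^2+\frac{\eps}{N^{1/2}}+\frac1{N^2}.
\]
\end{thm}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. We give an example for each term.

Inscribe a regular $m$-gon in the incircle of $[0,1]^2$, and rotate it by $\pi/m$ to get a second one. Let $Q_m$ and $Q_m'$ be their products with $[0,1]^{n-2}$. These prisms have inradius at least $1/4$, and $\delta(Q_m,Q_m')\asymp m^{-2}$. In a complex coordinate $w$ with origin at the center, the integral of $w^a\bar w^b$ over either polygon vanishes unless $m$ divides $a-b$, and for $a=b$ it is rotation invariant. Thus $\mu_\alpha(Q_m)=\mu_\alpha(Q_m')$ whenever $\alpha_1+\alpha_2<m$. Taking $m=2N+1$ gives $\Omega_0(N,0)\ge cN^{-2}$.

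Next, let $0<h\le1/4$, and let $K$ and $L$ be the products of $[0,\frac12]$ and $[0,\frac12+h]$ with $[0,1]^{n-1}$. Then $\delta(K,L)=h$. Only the moments $\lambda_{(k,0,\dots,0)}$ can differ, so Bessel's inequality and \eqref{eq:leg} give $\eps_N(K,L)^2\le\min\{h,CNh^2\}$. We may therefore take $h=c\max\{\eps^2,\eps N^{-1/2}\}$. This proves the lower bound for $\Omega_0$, and $\Omega\ge\Omega_0$.

Finally, use the intervals $[\frac12-h,\frac12]$ and $[\frac12,\frac12+h]$ instead. Then $\delta(K,L)=2h$, and by \eqref{eq:leg} the moments $\lambda_{(k,0,\dots,0)}$ differ by at most $Ckh^2$. Hence $\eps_N(K,L)^2\le CN^3h^4$, and we may take $h=c\,\eps^{1/2}N^{-3/4}$.
\end{proof}

\begin{thm}\label{thm:geom}
Let $0<\eps\le1/2$. The supremum of $\delta(K,L)$ over all convex bodies $K,L\subset I^n$ with
\[
\sum_{\alpha\in\{0,\dots,N\}^n}(\mu_\alpha(K)-\mu_\alpha(L))^2\le\eps^2
\]
is $\asymp N^{-2}+(\log(1/\eps))^{-2}$.
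\end{thm}
\begin{proof}
The formula $L_k(t)=\sqrt{2k+1}\sum_j(-1)^{k-j}\binom kj\binom{k+j}jt^j$ shows that $\eps_k(K,L)\le e^{C_2k}\eps$ for $1\le k\le N$, with $C_2=C_2(n)$. Let $k=\min\{N,\lfloor\log(1/\eps)/(2C_2)\rfloor\}$. If $k=0$, the upper bound is trivial. Otherwise $\eps_k(K,L)\le\eps^{1/2}$, and Theorem~\ref{thm:main} gives $\delta(K,L)\le C(\eps^{1/4}+k^{-2})$, as required.

For the lower bound, consider $\frac12Q_m$ and $\frac12Q_m'$. If $m=2N+1$, the sum in the theorem vanishes. For any $m$, it is at most $\sum_{|\alpha|\ge m}4^{-|\alpha|}\le2^{n-m}$, so $m=n+\lceil2\log_2(1/\eps)\rceil$ is admissible as well.
\end{proof}

\section{Least squares estimators based on moments}\label{sec:lsq}
As in \cite[Sec.~5]{KS}, a least squares estimator $\hat Q_m$ of $K$ is a minimizer of $\eps_N(K,P)$ among the polytopes $P\subset I^n$ with at most $m$ vertices. In the plane, \cite[Thm.~5.1]{KS} gives $\delta(K,\hat Q_m)\le C(m^{-2}+N^{-1})$. For bodies in the interior of the cube, we obtain the optimal order in $N$.

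\begin{thm}\label{thm:lsq}
Let $K\subset[\eta,1-\eta]^n$ be a convex body with $\varrho(K)\ge\eta>0$, and let $m\ge n+1$. Then
\[
\delta(K,\hat Q_m)\le C\big(m^{-2/(n-1)}+N^{-2}\big),
\]
where $C$ depends only on $n$ and $\eta$.
\end{thm}
\begin{proof}
By \cite{BI}, there is a polytope $P\subset K$ with at most $m$ vertices and $\delta_H(K,P)\le h=Cm^{-2/(n-1)}$. Let $e_1,\dots,e_n$ be the standard basis. If all points $x\pm\sqrt n\,he_i$ lie in $K$, then $B(x,h)\subset K\subset P+hB^n$, so $x\in P$. Hence $K\setminus P$ can be partitioned into $2n$ sets, each contained in some $K\setminus(K\pm\sqrt n\,he_i)$. Each of these has volume at most $Ch$ and meets the lines parallel to $e_i$ in length at most $\sqrt n\,h$. Lemma~\ref{lem:thin} gives
\[
\eps_N(K,\hat Q_m)^2\le\eps_N(K,P)^2\le C\min\{h,Nh^2\}.
\]
Now Theorem~\ref{thm:main} yields $\delta(K,\hat Q_m)\le C(h+N^{-2})$.
\end{proof}

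\section{Reconstruction from noisy measurements}\label{sec:noise}
Suppose that we observe
\[
Y_\alpha=\lambda_\alpha(K)+\sigma\xi_\alpha,\qquad\alpha\in\{0,\dots,N\}^n,
\]
where the $\xi_\alpha$ are independent standard normal variables. Let $\mathcal K_\varrho$ be the class of convex bodies in $I^n$ with inradius at least $\varrho\in(0,1/5]$. In this section, constants may also depend on $\varrho$.

\begin{thm}\label{thm:noise}
For all $N\ge1$ and $0\le\sigma\le1$,
\[
\inf_{\hat K}\sup_{K\in\mathcal K_\varrho}\E\,\delta(\hat K,K)\asymp\frac1{N^2}+\Big(\frac{\sigma^2}N\Big)^{2/(n+3)}+\sigma^{4/(n+1)},
\]
where the infimum is over all estimators based on $(Y_\alpha)$.
\end{thm}

The last term is the familiar rate for a convex set observed directly in white noise, cf.\ \cite{KT}. The proof combines Proposition~\ref{prop:test} with Birg\'e's construction of estimators from tests \cite{Birge}. The resulting estimator is not meant to be computationally efficient.

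\begin{proof}
Let $h\le3$ denote the right-hand side. By Bronshtein's entropy bound \cite{Bron}, $\mathcal K_\varrho$ contains an $h$-net $K_1,\dots,K_M$ for $\delta$ with $\log(2M)\le Ch^{-(n-1)/2}$. Write $\delta_{ij}=\delta(K_i,K_j)$. For $i<j$, let $p_{ij}=p_{ji}$ be the polynomial of Proposition~\ref{prop:test} for $K_i,K_j$ and $\theta=0$. For $p\in\Pi_N$, a linear combination of the data gives $Y(p)=\int_Kp+\sigma\xi(p)$, where $\xi(p)$ is centered normal with variance $\|p\|_2^2$. The maximum $Z$ of $|\xi(p_{ij})|/\|p_{ij}\|_2$ over the nonzero $p_{ij}$ satisfies $\E Z^2\le Ch^{-(n-1)/2}$.

Say that $j\ne i$ \emph{beats} $i$ if $|Y(p_{ij})-\int_{K_j}p_{ij}|\le|Y(p_{ij})-\int_{K_i}p_{ij}|$. Let $T_i$ be the largest $\delta_{ij}$ over all $j$ that beat $i$, or $0$ if there is none. Let $\hat K=K_{\hat\imath}$, where $\hat\imath$ minimizes $T_i$. Fix $i$ with $\delta(K,K_i)\le h$. If $i\ne\hat\imath$, one of the two indices beats the other, so in any case $\delta(\hat K,K_i)\le T_i$. If $j$ beats $i$, then
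\[
c\delta_{ij}-\frac C{N^2}\le2\Big|Y(p_{ij})-\int_{K_i}p_{ij}\Big|\le Ch+C\sigma Z\Big(\delta_{ij}+\frac1N\Big)^{1/2}.
\]
Hence $T_i\le C(h+\sigma^2Z^2+\sigma ZN^{-1/2})$. By the definition of $h$, both $\sigma^2h^{-(n-1)/2}$ and $\sigma N^{-1/2}h^{-(n-1)/4}$ are at most $h$. Thus $\E\,\delta(\hat K,K)\le Ch$.

The prisms $Q_{2N+1}$ and $Q_{2N+1}'$ produce data with the same distribution, which gives the lower bound $cN^{-2}$. For the other two terms, let $B$ be the ball of radius $1/4$ at the center of $I^n$, and let $t>0$ be small. The ball has $m\ge ct^{-(n-1)/2}$ disjoint caps of height $t$ whose axes make an angle at most $\pi/4$ with $e_n$. Each cap has volume $v\asymp t^{(n+1)/2}$ and meets lines parallel to $e_n$ in length at most $\sqrt2\,t$. Removing any set of these caps leaves a body in $\mathcal K_\varrho$. By Lemma~\ref{lem:thin}, two such bodies that differ in one cap satisfy $\eps_N^2\le Cv\min\{1,Nt\}$. This is at most $\sigma^2$ if
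\[
t=c\max\{\sigma^{4/(n+1)},(\sigma^2/N)^{2/(n+3)}\}.
\]
The two distributions of the data then have total variation distance at most $1/2$. Assouad's lemma \cite[Thm.~2.12]{Tsy} bounds the minimax risk from below by $cmv\ge ct$.
\end{proof}

\begin{rem}
If $\sigma=\sigma_N$ and $N\to\infty$, uniformly consistent reconstruction on $\mathcal K_\varrho$ is thus possible if and only if $\sigma_N\to0$. The consistency result \cite[Thm.~6.6]{KS}, which concerns least squares and allows dependent noise, assumes $\sigma_N^2=O(N^{-2-a})$ for some $a>0$.
\end{rem}

\end{document}
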